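# Linear and convex aggregation of density estimators built on the same sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear and convex aggregation, under the mean squared risk, of $M$ estimators of a density bounded by $L$, when the estimators and the aggregate use the same $n$ observations. Rigollet and Tsybakov obtained a remainder of order $LM/\ell$ for estimators that leave $\ell$ observations unused. We obtain the same order, with leading constant one, for two classes of estimators that use the whole sample. The first contains every estimator that is additive in $\ell$ observations and arbitrary in the others; here the oracle may choose its weights after seeing the data. The second contains arbitrary symmetric estimators trained on $n-\ell$ observations and averaged over a bounded number of splits. No smoothness, stability or boundedness of the estimators is assumed, and $L$ is unknown. Lower bounds show that both results are rate optimal, and that no vanishing remainder exists for unrestricted estimators, even when $M=2$.

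## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations in $\mathbb R^d$ with an unknown density $p$ in the class $\mathcal P_0$ of densities bounded by $L$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L_2(\mathbb R^d)$, so that $\|p\|^2\le L$. The risk of an estimator $\hat p$ is $R_n(\hat p,p)=E\|\hat p-p\|^2$. All estimators are jointly measurable in their argument and the data.

Given estimators $\hat p_1,\dots,\hat p_M$, put $\mathsf p_\lambda=\sum_j\lambda_j\hat p_j$. For a set of weights $H\subset\mathbb R^M$, we look for an *aggregate* $\tilde p_n$ such that

$$R_n(\tilde p_n,p)\le\inf_{\lambda\in H}R_n(\mathsf p_\lambda,p)+\Delta\qquad\text{for all }p\in\mathcal P_0,\tag{1.1}$$

with $\Delta$ as small as possible. There are two main cases.

1. **Problem (L), linear aggregation:** $H=\mathbb R^M$.
2. **Problem (C), convex aggregation:** $H$ is convex and compact, for example the simplex $\Lambda^M=\{\lambda:\lambda_j\ge0,\ \sum_j\lambda_j\le1\}$.

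Rigollet and Tsybakov (2007), cited below as RT, pose these problems for estimators computed from the whole sample. They solve them for fixed functions, with $\Delta=LM/n$ and $\Delta=4LM/n$, and prove that this order is optimal. For estimators they reserve $\ell$ observations for aggregation. Their remainder is then at most $4LM/\ell$, but their oracle uses only $m=n-\ell$ observations. It remains an $m$-sample oracle even when the aggregate is averaged over several splits.

This paper treats (1.1) with an oracle that uses all the data.

- **Additive estimators (Theorem 2.1).** If the $\hat p_j$ are additive in $\ell$ observations, (1.1) holds with $\Delta$ of order $L\min(1,M/\ell)$. The infimum over $\lambda$ can even be placed inside the expectation.
- **Averages of arbitrary estimators (Theorem 4.1).** If the $\hat p_j$ are arbitrary symmetric estimators trained on $m$ observations and averaged over $B\le\ell/6$ splits, (1.1) holds with $\Delta$ of order $(1+m\sqrt B/n)LM/\ell$. Thus any nonlinear procedures, each averaged over the two halves of the sample, can be aggregated at the rate $LM/n$.
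- **Lower bounds (Theorem 3.1).** The order $L\min(1,M/\ell)$ cannot be improved in either setting. For unrestricted estimators, and also for averages over all half-samples, $\Delta$ must be of order $L$.

The theory of optimal aggregation goes back to Nemirovski (2000) and Tsybakov (2003). For densities under $L_2$ loss, Juditsky, Rigollet and Tsybakov (2008) and Bellec (2017) obtain sharp inequalities for model selection aggregation of fixed functions. Birgé (2014) allows general models, with a leading constant larger than one. Selection among linear density estimators on the same sample is studied by Goldenshluger and Lepski (2011), Lerasle, Magalhães and Reynaud-Bouret (2016), and Lacour, Massart and Rivoirard (2017). Their leading constants also exceed one.

The closest results concern fixed design regression. There, Leung and Barron (2006), Dalalyan and Salmon (2012) and Bellec (2018) prove sharp inequalities for projection and affine estimators without sample splitting. Peng (2026) obtains the optimal rate of convex aggregation of affine estimators with bounded operator norms, and that of linear aggregation under a stable rank condition. These results assume Gaussian or sub-Gaussian noise and do not cover nonlinear estimators.

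Our constants are large, and our procedures are not designed to be computationally efficient. We also do not determine the exact dependence on $B$ when $m\sqrt B/n$ is unbounded.

Section 2 gives the oracle inequality for additive estimators and Section 3 the lower bounds. Section 4 treats averages of arbitrary estimators, and Section 5 applies the results to kernel estimators. The letters $C,C_1,C_2$ denote absolute constants, and $C$ may change from line to line.

## 2. Oracle inequalities for linear and convex aggregates

Let $1\le\ell\le n$, $m=n-\ell$ and $\mathbb X_1^m=(X_1,\dots,X_m)$. Call $\hat p_j$ *$\ell$-additive* if

$$\hat p_j(x)=\frac1\ell\sum_{i=m+1}^nK_j(x,X_i;\mathbb X_1^m),$$

where $K_j$ is measurable and square integrable in its first argument. Nothing else is required of $K_j$. Kernel, histogram and projection estimators are $n$-additive. Estimators based on $\mathbb X_1^m$ alone are $\ell$-additive.

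**Theorem 2.1.** *Let $\hat p_1,\dots,\hat p_M$ be $\ell$-additive. Let $H=H_1\cup\dots\cup H_J$, where each $H_i$ is a nonempty convex subset of a linear subspace of dimension at most $D$, with $D\ge1$. There is an aggregate $\tilde p_n$, not depending on $L$, such that for all $p\in\mathcal P_0$,*

$$R_n(\tilde p_n,p)\le E\inf_{\lambda\in H}\|\mathsf p_\lambda-p\|^2+CL\min\Big(1,\frac{D+\log J}{\ell}\Big).$$

Problems (L) and (C) correspond to $J=1$ and $D=M$. The choice $J=M$, $D=1$ gives model selection aggregation, and $J=\binom MD$ gives $D$-sparse aggregation.

The theorem rests on estimating $p$ in data-dependent directions. Let $F$ be a union of $J$ linear subspaces $F_1,\dots,F_J$ of $\mathbb R^M$, each of dimension at most $D$. Define the random seminorm

$$\|g\|_*=\sup\{|(g,\mathsf p_\lambda)|:\ \lambda\in F,\ \|\mathsf p_\lambda\|\le1\}.$$

**Proposition 2.1.** *There is an estimator $\hat g$, not depending on $L$, such that for all $p\in\mathcal P_0$,*

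$$E\|\hat g-p\|_*^2\le CL\min\{1,(D+\log J)/\ell\}.$$

**Proof of Theorem 2.1.** Apply Proposition 2.1 to the $J^2$ pairwise sums of the subspaces containing the $H_i$, and put $\rho=\|\hat g-p\|_*$. Let $f_i$ be the projection of $\hat g$ onto the closure of $\{\mathsf p_\lambda:\lambda\in H_i\}$. For $f$ in this convex set, $\|f_i-\hat g\|^2\le\|f-\hat g\|^2-\|f_i-f\|^2$. Hence

$$\|f_i-p\|^2-\|f-p\|^2\le2\rho\|f_i-f\|-\|f_i-f\|^2\le\rho^2.$$

We combine the $f_i$ by $Q$-aggregation (Dai, Rigollet and Zhang, 2012). For a probability vector $w$, write $f_w=\sum_sw_sf_s$. Let $\hat w$ minimize

$$\tfrac12\|f_w-\hat g\|^2+\tfrac12\sum_sw_s\|f_s-\hat g\|^2=\|f_w-\hat g\|^2+\tfrac12\sum_sw_s\|f_s-f_w\|^2,$$

and set $\tilde p_n=f_{\hat w}$. By strong convexity, the criterion at the $i$-th vertex exceeds its minimum by at least $\frac12\|\tilde p_n-f_i\|^2$. This means that

$$\|\tilde p_n-\hat g\|^2-\|f_i-\hat g\|^2\le-\tfrac12\sum_s\hat w_s\|f_s-f_i\|^2.$$

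Therefore

$$\|\tilde p_n-p\|^2-\|f_i-p\|^2\le\sum_s\hat w_s\big(2\rho\|f_s-f_i\|-\tfrac12\|f_s-f_i\|^2\big)\le2\rho^2.$$

So $\|\tilde p_n-p\|^2\le\inf_{\lambda\in H}\|\mathsf p_\lambda-p\|^2+3\rho^2$, and it remains to take expectations. ∎

We now prove Proposition 2.1. We write $\mathsf p_\lambda$ as a sum over blocks of observations. Combinations of a few blocks can be validated on the other blocks (Lemma 2.1). This controls the whole sum unless its terms cancel (Lemma 2.2). Harmful cancellation is unlikely, simultaneously for all $\lambda$ (Lemmas 2.3 and 2.4).

Let $r_0$ be the least power of two with $r_0\ge C_1(D+\log J)$, where $C_1\ge128$ is fixed in Lemma 2.4. Let $r$ be a power of two with $r_0\le r\le\ell$, and put $k=r/16$.

Divide the last $\ell$ observations into $r$ blocks $Y_1,\dots,Y_r$ of size $\lfloor\ell/r\rfloor\ge\ell/(2r)$, and a leftover set. For fixed $r$ we argue conditionally on $\mathbb X_1^m$ and the leftover set. Sharing the contribution of the leftover set equally among the blocks, we have

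$$\mathsf p_\lambda=\sum_{b=1}^rv_b(\lambda),\qquad v_b(\lambda)=v(Y_b,\lambda).$$

Here the $Y_b$ are i.i.d. and $v$ is linear in $\lambda$.

Consider triples $\theta=(T,\beta,\lambda)$ with $T\subset\{1,\dots,r\}$, $|T|=k$, $\beta\in\mathbb R^T$ and $\lambda\in F$. Put $u_\theta=\sum_{b\in T}\beta_bv_b(\lambda)$. Let $\bar u_\theta(y)$ be the mean of $u_\theta$ over the points of a block $y$. Let $\operatorname{med}(\theta)$ be the lower median of the numbers $\bar u_\theta(Y_b)$, $b\notin T$. Define

$$\Phi(g)=\sup_{\theta:\,\|u_\theta\|>0}\frac{|(g,u_\theta)-\operatorname{med}(\theta)|}{\|u_\theta\|},\qquad \xi_r=\Phi(p).$$

On the finite-dimensional span of the $u_\theta$, the function $\Phi$ is convex and lower semicontinuous. It is coercive when $\xi_r<\infty$, which holds almost surely by Lemma 2.1. Let $\hat g_r$ be its minimizer of least norm. Comparison with the projection of $p$ onto this span gives

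$$|(\hat g_r-p,u_\theta)|\le2\xi_r\|u_\theta\|\qquad\text{for all }\theta.\tag{2.1}$$

All these objects are defined by semialgebraic conditions on finitely many scalar products and point values, so they are measurable.

The first lemma is a uniform median-of-means bound in the spirit of Lugosi and Mendelson (2019) and Depersin (2020). It uses the following form of Warren's theorem (Goldberg and Jerrum, 1995): $N\ge s$ real polynomials of degree at most $q$ in $s$ variables have at most $(8eqN/s)^s$ sign patterns.

**Lemma 2.1.** $E\xi_r^4\le C(Lr/\ell)^2$.

**Proof.** Fix an integer $t\ge1$, a set $T$ and a subspace $F_i$. Condition also on the blocks in $T$. For $\theta=(T,\beta,\lambda)$ with $\lambda\in F_i$ and $\|u_\theta\|>0$, let $A_\theta$ be the set of blocks $y$ such that

$$\big(\bar u_\theta(y)-(p,u_\theta)\big)^2>\frac{2tLr}{\ell}\|u_\theta\|^2.\tag{2.2}$$

Since $\int u_\theta^2p\le L\|u_\theta\|^2$, Chebyshev's inequality shows that $A_\theta$ has probability at most $1/t$. Let $\mathcal A$ be the event that some $A_\theta$ contains at least $r/4$ of the blocks outside $T$. If $\xi_r^2>2tLr/\ell$, then $\mathcal A$ occurs for some $T$ and $i$.

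Add independent blocks to those outside $T$ to form a pool of $tr$ blocks. For a given $\theta$, with probability at least $1/2$, at most $2r$ of the added blocks lie in $A_\theta$. Thus $P(\mathcal A)\le2P(\mathcal A')$, where $\mathcal A'$ is the event that some $A_\theta$ contains at most $3r$ blocks of the pool, including at least $r/4$ original ones.

Condition (2.2) is a polynomial inequality of degree at most four in $k+D\le r/8$ variables. So the sets $A_\theta$ cut out at most $(256et)^{r/8}$ subsets of the pool. By exchangeability, the original blocks occupy uniformly random positions in the pool. A given subset of size at most $3r$ therefore contains at least $r/4$ of them with probability at most $2^r(3/t)^{r/4}$.

There are at most $2^r$ sets $T$ and at most $e^r$ subspaces. Hence

$$P(\xi_r^2>2tLr/\ell)\le2(4e)^r(256et)^{r/8}(3/t)^{r/4}\le(C_2/t)^{r/8}.$$

Since $r\ge128$, the lemma follows by integration. ∎

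For a positive semidefinite matrix $\Gamma$, write $\operatorname{ed}(\Gamma)=\operatorname{tr}\Gamma(I+\Gamma)^{-1}$ for its effective dimension. The next lemma was suggested by the formula of Mutný, Dereziński and Krause (2020) for the expected inverse of a determinantally sampled submatrix.

**Lemma 2.2.** *Let $v_1,\dots,v_r$ have Gram matrix $\Gamma$, with $\operatorname{ed}(\Gamma)\le k/2-1$. Suppose that $|(g,u)|\le\rho\|u\|$ for every $u$ in the span of any $k$ of these vectors. Then*

$$\Big(g,\sum_bv_b\Big)^2\le3\rho^2\Big(r+\Big\|\sum_bv_b\Big\|^2\Big).$$

**Proof.** We may assume $\rho>0$. Put $a_b=(g,v_b)/\rho$ and $\Gamma'=\Gamma+aa^\top$. For $|T|\le k$, the hypothesis says that $a_Ta_T^\top\preceq\Gamma_T$, where $\Gamma_T$ is the principal submatrix. Consequently $\det\Gamma'_T\le2\det\Gamma_T$; if $\Gamma_T$ is singular, both sides vanish. By interlacing, $\operatorname{ed}(\Gamma')\le\operatorname{ed}(\Gamma)+1\le k/2$.

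Take the logarithmic derivative at $z=1$ of

$$\det(I+z\Gamma')=\sum_Tz^{|T|}\det\Gamma'_T.$$

It shows that $|T|$ has mean $\operatorname{ed}(\Gamma')$ under weights proportional to $\det\Gamma'_T$. By Markov's inequality,

$$\det(I+\Gamma')\le2\sum_{|T|\le k}\det\Gamma'_T\le4\det(I+\Gamma).$$

Equivalently, $a^\top(I+\Gamma)^{-1}a\le3$. The Cauchy–Schwarz inequality gives $(a^\top\mathbf 1)^2\le3\,\mathbf 1^\top(I+\Gamma)\mathbf 1$, which is the assertion. ∎

We need two facts from algebraic geometry.

**(H)** On an irreducible variety of dimension $s$ and degree $\delta$ in $\mathbb C^N$, the restrictions of polynomials of degree at most $q$ form a space of dimension at most $\delta\binom{q+s}{s}$ (Chardin, 1989).

**(B)** Consider $N+s$ polynomial equations in $(z,\lambda)\in\mathbb C^N\times\mathbb C^s$. Suppose that $N$ of them have degree at most one in $z$ and at most two in $\lambda$, and the others are affine equations in $z$ alone. Then there are at most $2^s\binom Ns$ isolated solutions. This is the multihomogeneous Bézout bound (Morgan and Sommese, 1987).

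Bounding a supremum through the dimension of a space of tensor powers, as we do next, is a device found in Barvinok (2002).

**Lemma 2.3.** *Let $\Gamma_\lambda$, $\lambda\in\mathbb R^D$, be positive semidefinite $N\times N$ matrices whose entries are quadratic forms in $\lambda$. Put $P_\lambda=\Gamma_\lambda(I+\Gamma_\lambda)^{-1}$, and let $\varepsilon$ be uniform on $\{-1,1\}^N$. For integers $1\le D,q\le N$ and $x\in\mathbb R^N$,*

$$E\sup_\lambda(\varepsilon^\top P_\lambda x)^{2q}\le(\pi q|x|^2)^q(2eN/D)^{2D}.$$

**Proof.** Extend $z(\lambda)=P_\lambda x$ to the complex $\lambda$ with $\det(I+\Gamma_\lambda)\ne0$. The Zariski closure $\mathcal Y$ of its image is irreducible, of some dimension $s\le D$ and degree $\delta$.

We claim that $\delta\le2^s\binom Ns$. This is clear for $s=0$. Otherwise, restrict $\lambda$ to an $s$-dimensional affine subspace on which $z(\cdot)$ has rank $s$ at some point. The restricted map is dominant onto $\mathcal Y$ and generically finite. A generic system of $s$ affine equations in $z$ meets $\mathcal Y$ in $\delta$ points, each with a finite nonempty fiber. Each point gives an isolated solution of these equations together with $(I+\Gamma_\lambda)z=\Gamma_\lambda x$. The claim now follows from (B).

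Let $f_1,\dots,f_h$ be an orthonormal basis of the span of the symmetric tensors $z(\lambda)^{\otimes q}$, $\lambda\in\mathbb R^D$. By (H),

$$h\le2^s\binom Ns\binom{q+s}{s}\le(2eN/D)^{2D}.$$

Let $\zeta$ be a standard complex Gaussian vector, and realize $\varepsilon$ as the signs of its real part. Then $\varepsilon=\sqrt\pi\,E(\zeta\mid\varepsilon)$. Since $|z(\lambda)|\le|x|$, Jensen's inequality and the Cauchy–Schwarz inequality give

$$E\sup_\lambda(\varepsilon^\top z(\lambda))^{2q}\le\pi^q|x|^{2q}\sum_{i=1}^hE|\langle\zeta^{\otimes q},f_i\rangle|^2=\pi^q|x|^{2q}\,q!\,h.$$

The last equality is Wick's formula. Finally, $q!\le q^q$. ∎

Let $\Gamma_\lambda$ now be the Gram matrix of $v_1(\lambda),\dots,v_r(\lambda)$. Call $r$ *regular* if

$$\operatorname{ed}(\Gamma_\lambda)\le r/32-1\quad\text{for every }\lambda\in F\text{ with }\|\mathsf p_\lambda\|^2\le2^{-17}r.$$

Regularity can be checked from the data.

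**Lemma 2.4.** *If $C_1$ is large enough, then $P(r\text{ is not regular})\le e^{-\alpha r}$, where $\alpha=(320e)^{-2}/(2\pi)$.*

**Proof.** Take $N=2r$ independent blocks and independent uniform signs $\varepsilon_1,\dots,\varepsilon_N$. Put $S=\{b:\varepsilon_b=1\}$ and $\omega=(\mathbf 1+\varepsilon)/2$. The event $|S|=r$ has probability at least $1/(2r+1)$. Given this event, the blocks in $S$ have the law of our sample.

Form $\Gamma_\lambda$ and $P_\lambda$ from all $N$ blocks, fix a subspace $F_i$, and put

$$W=\sup_{\lambda\in F_i}|\varepsilon^\top P_\lambda\mathbf 1|+\sup_{\lambda\in F_i}\Big|\sum_{a\ne b}\varepsilon_a\varepsilon_b(P_\lambda)_{ab}\Big|.$$

Expand $2\varepsilon^\top P_\lambda\omega$ and use $P_\lambda^2\preceq\Gamma_\lambda$. For $\lambda\in F_i$ this gives

$$\operatorname{tr}P_\lambda\le2\varepsilon^\top P_\lambda\omega+W\le2\sqrt{2r}\,\Big\|\sum_{b\in S}v_b(\lambda)\Big\|+W.$$

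Suppose that some $\lambda\in F_i$ violates regularity for the blocks in $S$. The first term on the right is then at most $r/128$. By interlacing, $\operatorname{tr}P_\lambda>r/32-1\ge3r/128$. Hence $W>r/64$.

We bound $W$ by decoupling. The off-diagonal sum equals four times the average of $\sum_{a\in I,\,b\notin I}\varepsilon_a\varepsilon_b(P_\lambda)_{ab}$ over all subsets $I$. For fixed $I$, this process has the law of $E(\varepsilon^\top P_\lambda\varepsilon'\mid\varepsilon_I,\varepsilon'_{I^c})$, where $\varepsilon'$ is an independent copy of $\varepsilon$. Jensen's inequality and Lemma 2.3, applied with $x=\mathbf 1$ and $x=\varepsilon'$, give

$$(EW^{2q})^{1/(2q)}\le5\sqrt{2\pi qr}\,(4er/D)^{D/q}.$$

For $q=\lfloor\alpha r\rfloor$ we have $5\sqrt{2\pi qr}\le r/(64e)$. By Markov's inequality and a union bound,

$$P(r\text{ is not regular})\le(2r+1)J(4er/D)^{2D}e^{-2\lfloor\alpha r\rfloor}.$$

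This is at most $e^{-\alpha r}$ when $r\ge C_1(D+\log J)$ and $C_1$ is large enough. ∎

**Proof of Proposition 2.1.** Let $\hat r$ be the least regular power of two in $[r_0,\ell]$, and put $\hat g=\hat g_{\hat r}$. If there is none, put $\hat g=0$; then $\|\hat g-p\|_*^2\le L$. This settles the case $r_0>\ell$, so assume $r_0\le\ell$.

Suppose that $r$ is regular. Rescale any $\lambda\in F$ with $\|\mathsf p_\lambda\|>0$ so that $\|\mathsf p_\lambda\|^2=2^{-17}r$. Lemma 2.2 and (2.1) then give $\|\hat g_r-p\|_*^2\le C\xi_r^2$.

By Lemma 2.4, $P(\hat r=r)\le e^{-\alpha r/2}$ for $r>r_0$, and no regular value exists with probability at most $e^{-\alpha\ell/2}$. Lemma 2.1 and the Cauchy–Schwarz inequality yield

$$E\|\hat g-p\|_*^2\le C\sum_r\frac{Lr}{\ell}P(\hat r=r)^{1/2}+Le^{-\alpha\ell/2}\le\frac{CLr_0}{\ell}.\qquad∎$$

## 3. Lower bounds and optimal aggregation

Following Tsybakov (2003) and RT, we call $\psi$ an *optimal rate of aggregation* for a class of estimators if two conditions hold. First, (1.1) can be achieved with $\Delta=C\psi$ for every $M$-tuple in the class. Second, for some $M$-tuple it cannot be achieved with $\Delta=\psi/C$. Put

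$$\mathcal E(\hat p_1,\dots,\hat p_M)=\inf_{T_n}\sup_{p\in\mathcal P_0}\Big[R_n(T_n,p)-\inf_{\lambda\in\Lambda^M}R_n(\mathsf p_\lambda,p)\Big],$$

where $T_n$ ranges over all estimators. A lower bound on $\mathcal E$ applies to both Problems (L) and (C).

We use densities that vanish on small unknown sets. There are so many candidate sets that several contain no observation. The oracle's weights carry information that helps to choose among them.

**Lemma 3.1.** *Let $M\ge2$ and $0<\epsilon\le1/40$. Let $Q:\{0,1\}^n\to\mathbb R$ satisfy $Q(0)=1$ and*

$$EQ(\zeta)^2\le\tfrac{10}{9}(1-\epsilon)^n,\tag{3.1}$$

*where $\zeta$ has independent Bernoulli$(\epsilon)$ coordinates. Then there are $M$ estimators with $\mathcal E\ge L\min(1,M\epsilon)/4800$. Each is a fixed function plus a finite sum of terms $Q(\mathbf 1_A(X_1),\dots,\mathbf 1_A(X_n))f$, with fixed sets $A$ and functions $f$.*

**Proof.** Put

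$$q=(1-\epsilon)^n,\quad N=\lceil3.6/q\rceil,\quad \eta=\frac{\epsilon}{1-\epsilon},\quad G=\min\Big(\Big\lfloor\frac M2\Big\rfloor,\Big\lfloor\frac1{40\epsilon}\Big\rfloor\Big).$$

Then $G\eta\le1/39$ and $G\epsilon\ge\min(1,M\epsilon)/80$.

Give $\Omega=\{0,1\}^{G\times2N}$ the product Bernoulli$(\epsilon)$ measure $\pi$. The functions $\phi_{g,c}(\omega)=(\epsilon-\omega_{g,c})/(1-\epsilon)$ are centered and orthogonal in $L_2(\pi)$, with squared norm $\eta$. For $\mathbf c\in\{1,\dots,2N\}^G$, define

$$f_{\mathbf c}=\prod_{g=1}^G(1+\phi_{g,c_g}).$$

This is a density bounded by $(1+\eta)^G<2$. Under it, the coordinates $(g,c_g)$ are zero and the others are independent Bernoulli$(\epsilon)$.

Partition a subset of $\mathbb R^d$ of volume $2/L$ into cells of volumes $2\pi(\{\omega\})/L$. Represent a function $f$ on $\Omega$ by the function equal to $Lf(\omega)/2$ on cell $\omega$. This maps each $f_{\mathbf c}$ into $\mathcal P_0$ and multiplies squared distances by $L/2$. Positions within cells carry no information, so we may work on $\Omega$.

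Give $\mathbf c$ the uniform prior. Let $S_g$ be the set of $c$ for which coordinate $(g,c)$ is zero in every observation. The posterior of $c_g$ is uniform on $S_g$, and $|S_g|-1$ is Binomial$(2N-1,q)$. Therefore

$$E|S_g|^{-1}\le\frac1{2Nq}\le\frac5{36}.$$

The projection of $f_{\mathbf c}$ onto the span of $\phi_{g,1},\dots,\phi_{g,2N}$ is $\phi_{g,c_g}$. Its posterior variance is $\eta(1-|S_g|^{-1})$. So every estimator has Bayes risk at least $\frac{31}{36}G\eta$.

Now split $\{1,\dots,2N\}$ into two classes $\mathcal C_1,\mathcal C_2$ of size $N$. Let $Q_{g,c}$ be $Q$ evaluated at the $n$ observed values of coordinate $(g,c)$. Define $2G\le M$ estimators

$$\hat f_{g,a}=1+\frac G5\sum_{c\in\mathcal C_a}Q_{g,c}\phi_{g,c},$$

and complete the list by repetitions. Given $\mathbf c$, put weight $1/G$ on each $\hat f_{g,a}$ with $c_g\in\mathcal C_a$. These weights belong to $\Lambda^M$.

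We have $Q_{g,c_g}=1$, and $(N-1)EQ(\zeta)^2\le4$ by (3.1). By orthogonality, the risk of this combination is at most

$$G\eta\Big(\frac{16}{25}+\frac4{25}\Big)+(1+\eta)^G-1-G\eta\le\frac45G\eta+(G\eta)^2.$$

The Bayes risk exceeds this by at least $G\eta(\frac{31}{36}-\frac45-\frac1{39})\ge G\epsilon/30$. Multiplication by $L/2$ completes the proof. ∎

**Theorem 3.1.** *Let $M\ge2$, $n\ge1$ and $L>0$.*

*(i) For every $0\le m\le n$, there are symmetric estimators based on $X_1,\dots,X_m$ such that*

$$\mathcal E\ge\frac LC\min\Big(1,\frac{M}{n-m+1}\Big).$$

*(ii) For every $1\le k\le n$, there are $U$-statistics of order $k$, that is, symmetric estimators averaged over all subsamples of size $k$, such that*

$$\mathcal E\ge\frac LC\min\Big(1,\frac{kM}{n}\Big).$$

**Proof.** For (i), take $\epsilon=1/(40(n-m+1))$, and let $Q$ be the indicator of $\zeta_1=\dots=\zeta_m=0$. Then $EQ^2=(1-\epsilon)^m\le\frac{40}{39}(1-\epsilon)^n$, so Lemma 3.1 applies.

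For (ii), take $\epsilon=k/(100n)$. With $Z=\sum_i\zeta_i$, let $Q$ be the Bonferroni polynomial

$$Q=\sum_{i=0}^k(-1)^i\binom Zi.$$

It is a $U$-statistic of order $k$. It equals one when $Z=0$, vanishes for $1\le Z\le k$, and satisfies $|Q|\le2^Z$. Thus

$$EQ^2-(1-\epsilon)^n\le\sum_{j>k}\frac{(4n\epsilon)^j}{j!}\le\sum_{j>k}\Big(\frac e{25}\Big)^j\le\frac19e^{-k/50}\le\frac19(1-\epsilon)^n.$$

Again Lemma 3.1 applies. ∎

The estimators in part (i) are $(n-m)$-additive when $m<n$. Together with Theorem 2.1, and the zero estimator when $m=n$, this gives the following.

**Corollary 3.1.** *Let $M\ge2$ and $H=\mathbb R^M$ or $H=\Lambda^M$. The optimal rate of aggregation is $L\min(1,M/\ell)$ for $\ell$-additive estimators. It is $L\min(1,M/(n-m+1))$ for arbitrary estimators based on $m$ observations.*

In particular, Problems (L) and (C) have no solution with vanishing remainder for unrestricted estimators based on the whole sample.

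## 4. Sample splitting and averaged estimators

Let $1\le m<n$ and $\ell=n-m$. Let $\hat q_1,\dots,\hat q_M$ be arbitrary estimators that are symmetric functions of $m$ observations and have finite risks. Let $\mathbb S$ be any family of $B$ subsets of $\{1,\dots,n\}$, each of size $m$. Define

$$\hat p_j=\frac1B\sum_{Z\in\mathbb S}\hat q_j(X_Z).\tag{4.1}$$

Corollary 4.1 of RT competes with combinations of the $\hat q_j$. We compete with combinations of the $\hat p_j$. These have the same bias, and their variance can be smaller by a factor as large as $B$.

**Theorem 4.1.** *Let $B\le\ell/6$, and let $H,D,J$ be as in Theorem 2.1. For the estimators (4.1), there is an aggregate $\tilde p_n$, not depending on $L$, such that for all $p\in\mathcal P_0$,*

$$R_n(\tilde p_n,p)\le\inf_{\lambda\in H}R_n(\mathsf p_\lambda,p)+CL\min\Big\{1,\Big(1+\frac mn\sqrt B\Big)\frac{D+\log J}{\ell}\Big\}.$$

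**Proof.** We replace the $\hat p_j$ by additive estimators without increasing the risk of any linear combination. Put

$$\mu=\frac mn,\qquad\nu=\frac\ell n,\qquad a=\Big\lfloor\frac{\ell}{2+8\mu\sqrt B}\Big\rfloor,\qquad\gamma=\frac an.$$

If $a=0$, take $\tilde p_n=0$. Otherwise, let $I$ consist of the last $a$ indices. For $s=0,1$, let $U_j^{(s)}$ be the average of $\hat q_j(X_Z)$ over all $m$-sets $Z$ with $|Z\cap I|=s$. Define

$$\hat p'_j=(1-\gamma m)U_j^{(0)}+\gamma m\,U_j^{(1)}.$$

The first coefficient may be negative. These estimators are $a$-additive. By Theorem 2.1, it suffices to prove that

$$R_n\Big(\sum_j\lambda_j\hat p'_j,p\Big)\le R_n(\mathsf p_\lambda,p)\qquad\text{for every }\lambda.\tag{4.2}$$

*Reduction to a combinatorial inequality.* Write the decomposition of Hoeffding (1948) as

$$\sum_j\lambda_j\hat q_j(X_Z)=\sum_{S\subset Z}h_{|S|}(X_S).$$

Consider a combination of these statistics with signed weights $\alpha(Z)$ summing to one, and put $w(S)=\sum_{Z\supset S}\alpha(Z)$. By orthogonality, its risk is

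$$\|h_0-p\|^2+\sum_{k=1}^m\kappa_k\binom mkE\|h_k\|^2,\qquad\kappa_k=\binom mk^{-1}\sum_{|S|=k}w(S)^2.$$

This is the classical variance formula for incomplete $U$-statistics (Blom, 1976). Let $\kappa_k$ correspond to (4.1), and $\kappa'_k$ to the $\hat p'_j$. We show that $\kappa'_k\le\kappa_k$ for every $k$. Put

$$\tau_k=P\{\operatorname{Bin}(k,\nu)\ge2\}.$$

*Upper bound on $\kappa'_k$.* Let $n'=n-a$ and $\rho_k=\binom mk/\binom{n'}k$. For $|S|=k$, direct counting gives

$$w(S)=\begin{cases}\rho_k(1-\gamma k),&|S\cap I|=0,\\ \rho_k(n'-k+1)/n,&|S\cap I|=1,\\ 0,&|S\cap I|\ge2.\end{cases}$$

Consequently,

$$\kappa'_k=\rho_k\Big[(1-\gamma k)^2+\gamma k\frac{n'-k+1}{n}\Big]\le\rho_k\big[1-\gamma k+\gamma^2k(k-1)\big].$$

We have $1-\gamma k\le(1-\gamma)^k$ and $\rho_k\le(\mu/(1-\gamma))^k$. Since $\gamma\le\nu/2$, the ratio $\mu/(1-\gamma)$ is at most both $2\mu$ and $1-\nu/2$. Hence

$$\kappa'_k\le\mu^k+32\Big(\frac{\mu\gamma}{\nu}\Big)^2P\{\operatorname{Bin}(k,\nu/2)=2\}\le\mu^k+\frac{\tau_k}{2B}.\tag{4.3}$$

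*Lower bound on $\kappa_k$.* Let $Z,Z'$ be independent and uniform on $\mathbb S$, and put $y=|Z\cap Z'|$. Then

$$\kappa_k=Ef_k(y),\qquad f_k(y)=\prod_{i=0}^{k-1}\frac{(y-i)_+}{m-i}.$$

Also $Ey=\sum_iP(i\in Z)^2\ge\mu m$ and $P(y=m)\ge1/B$. In particular $\kappa_1\ge\mu\ge\kappa'_1$, so assume $k\ge2$.

The function $f_k$ is convex. Put $s_i=(\mu m-i)_+/(m-i)\le\mu$ and $\pi_0=\prod_{i<k}s_i$. If $\mu m>k-1$, the tangent to $f_k$ at $\mu m$ is

$$y\mapsto\pi_0+\pi_1\frac{y-\mu m}{m-\mu m}.$$

Here $\pi_0$ and $\pi_1$ are the probabilities of zero and one failure in independent trials with success probabilities $s_0,\dots,s_{k-1}$. Thus $\pi_0+\pi_1\le1-\tau_k$. If $\mu m\le k-1$, then $\pi_0=0$, and we take $\pi_1=0$.

In both cases, this affine function is nondecreasing and lies below $f_k$. At $y=m$ it lies below $f_k$ by at least $\tau_k$. Therefore

$$\kappa_k\ge\pi_0+\tau_k/B.$$

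It remains to compare $\pi_0$ with $\mu^k$. Since $m,\ell\ge2$, we have $\mu m\le m-1$. For $i<k$,

$$\mu-s_i\le\frac{i\nu}{m-i},\qquad\frac1{m-i}\prod_{t<i}s_t=\frac1m\prod_{t<i}\frac{(\mu m-t)_+}{m-1-t}\le\frac1m\Big(\frac{\mu m}{m-1}\Big)^i\le\frac{e\mu^i}{m}.$$

Telescoping gives

$$\mu^k-\pi_0=\sum_{i<k}\mu^{k-1-i}(\mu-s_i)\prod_{t<i}s_t\le\frac e\ell\binom k2\nu^2\mu^{k-2}\le\frac e\ell\,\tau_k.$$

Since $B\le\ell/6$, we obtain $\kappa_k\ge\mu^k+\tau_k/(2B)$. Together with (4.3), this proves (4.2). ∎

By Jensen's inequality, averaging does not increase the risk of any linear combination. So Theorem 3.1(i) supplies a lower bound for every family $\mathbb S$.

**Corollary 4.1.** *Let $M\ge2$, $B\le\ell/6$, and $H=\mathbb R^M$ or $H=\Lambda^M$. If $m\sqrt B/n$ is bounded, the optimal rate of aggregation of the estimators (4.1) is $L\min(1,M/\ell)$. The constant in the upper bound depends only on the bound for $m\sqrt B/n$.*

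The condition holds for any bounded number of splits. It also holds when the training sets are disjoint, because then $mB\le n$.

Some restriction on $\mathbb S$ is necessary. By Theorem 3.1(ii), averaging over all subsamples of size $\lfloor n/2\rfloor$ can force a remainder of order $L$. For $V$-fold averaging with growing $V$, our bounds are $L\min(1,VM/n)$ from below and $L\min(1,V^{3/2}M/n)$ from above, up to constants. We do not know whether either is sharp. Nor do we know whether the bound in Theorem 3.1(ii) is attained for $k\ge2$ in general.

## 5. Kernel aggregates for density estimation

Let $\hat p_{n,h}(x)=(nh^d)^{-1}\sum_iK((X_i-x)/h)$, with a nonzero kernel $K\in L_2(\mathbb R^d)$. As in Theorem 5.1 of RT, assume that the Fourier transform $\widehat K$ takes values in $[0,1]$ and that $h\mapsto\widehat K(ht)$ is nonincreasing for every $t$. That theorem has leading constant $1+O(1/\log n)$ and remainder $O((\log n)^3/n)$. Both can be improved.

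**Corollary 5.1.** *There is an estimator $\tilde p_n$, not depending on $L$, such that for $n\ge\max(2,2L,1/L)$ and $p\in\mathcal P_0$,*

$$R_n(\tilde p_n,p)\le\inf_{h>0}R_n(\hat p_{n,h},p)+\frac{CL\log n}{n}.$$

**Proof.** Let $\varphi$ be the characteristic function of $p$, and write $R(h)=R_n(\hat p_{n,h},p)$. Plancherel's formula gives

$$R(h)=\frac1{(2\pi)^d}\int\Big[(1-\widehat K(ht))^2|\varphi(t)|^2+\frac1n(1-|\varphi(t)|^2)\widehat K(ht)^2\Big]dt.$$

It follows that

$$R(h)\ge\frac{\|K\|^2h^{-d}-L}{n},\qquad R(h')\le R(h)+\frac{\|K\|^2(h'^{-d}-h^{-d})}{n}\quad(h'\le h).$$

Define $h_j$ by $\|K\|^2h_j^{-d}=j/n$ for $1\le j\le n^3$. If $h\ge h_{n^3}$, then $R(h_j)\le R(h)+n^{-2}\le R(h)+L/n$ for some $j$. If $h<h_{n^3}$, then $R(h)\ge n-L/n\ge L\ge R_n(0,p)$. Now apply Theorem 2.1 to the zero estimator and the $\hat p_{n,h_j}$, with $\ell=n$, $D=1$ and $J=n^3+1$. ∎

## References

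Barvinok, A. (2002). Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. *Found. Comput. Math.* **2**, 393–412.

Bellec, P. C. (2017). Optimal exponential bounds for aggregation of density estimators. *Bernoulli* **23**, 219–248.

Bellec, P. C. (2018). Optimal bounds for aggregation of affine estimators. *Ann. Statist.* **46**, 30–59.

Birgé, L. (2014). Model selection for density estimation with $L_2$-loss. *Probab. Theory Related Fields* **158**, 533–574.

Blom, G. (1976). Some properties of incomplete $U$-statistics. *Biometrika* **63**, 573–580.

Chardin, M. (1989). Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique. *Bull. Soc. Math. France* **117**, 305–318.

Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. *Ann. Statist.* **40**, 1878–1905.

Dalalyan, A. S. and Salmon, J. (2012). Sharp oracle inequalities for aggregation of affine estimators. *Ann. Statist.* **40**, 2327–2355.

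Depersin, J. (2020). Robust subgaussian estimation with VC-dimension. Preprint.

Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning* **18**, 131–148.

Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* **39**, 1608–1632.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19**, 293–325.

Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* **36**, 2183–2206.

Lacour, C., Massart, P. and Rivoirard, V. (2017). Estimator selection: a new method with applications to kernel density estimation. *Sankhyā A* **79**, 298–335.

Lerasle, M., Magalhães, N. and Reynaud-Bouret, P. (2016). Optimal kernel selection for density estimation. In *High Dimensional Probability VII*. Birkhäuser.

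Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* **52**, 3396–3410.

Lugosi, G. and Mendelson, S. (2019). Near-optimal mean estimators with respect to general norms. *Probab. Theory Related Fields* **175**, 957–973.

Morgan, A. and Sommese, A. (1987). A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. *Appl. Math. Comput.* **24**, 101–113.

Mutný, M., Dereziński, M. and Krause, A. (2020). Convergence analysis of block coordinate algorithms with determinantal sampling. *AISTATS*; arXiv:1910.11561.

Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* **1738**. Springer.

Peng, J. (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

Rigollet, P. and Tsybakov, A. B. (2007). Linear and convex aggregation of density estimators. *Math. Methods Statist.* **16**, 260–280; arXiv:math/0605292.

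Tsybakov, A. B. (2003). Optimal rates of aggregation. In *Learning Theory and Kernel Machines*, 303–313. Springer.
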